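\documentclass[11pt,letterpaper,abstract=true]{scrartcl}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\enc}{\operatorname{enc}}
\newcommand{\conv}{\operatorname{conv}}

\title{Integer Cone Optimization with a Polynomial Modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study integer cone optimization with convex costs over $\tau$ rational
polytopes with $d$ integer coordinates and arbitrarily many continuous ones.
Jansen, Ohnesorge, and Schumacher solve this problem in time
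$2^{\tau\log(\tau+1)2^{O(d)}}|I|^{O(1)}$, using $2^{2d+1}$ generators per type.
We give a deterministic algorithm with running time
\[
  2^{O(\tau\,2^d\,d\log(d+1))}\cdot|I|^{O(1)}
\]
that uses at most $2^d$ generators per type. This support bound is best possible.
Under the Exponential Time Hypothesis the exponent must be $\Omega(\tau 2^d)$, so
the linear dependence on $\tau$ and the base $2$ are optimal. A factor $d\log d$
in the exponent remains open. The algorithm also adapts to sparse solutions: to
compete with all solutions that use $s$ distinct generators, its exponent needs
to be only linear in $s$.

The key step is a decomposition theorem. Fixing the integer coordinates modulo
$4d^4$, instead of modulo $2^d$, already allows every integral aggregate to be
split into generators, whatever the number of continuous coordinates.
\end{abstract}

{\small\noindent\textbf{Keywords.} Integer cones, fixed-parameter tractability,
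flatness theorem, integer decomposition property.}

\section{Introduction}

Many packing and scheduling problems ask for a multiset of feasible
configurations whose sum meets a global requirement. Suppose the configurations
are the integer points of a polytope in dimension $d$. Eisenbrand and
Shmonin~\cite{ES} proved that $2^d$ distinct configurations always suffice.
Goemans and Rothvoss~\cite{GR} showed how to find a solution in polynomial time
for each fixed $d$, and Jansen and Klein~\cite{JK} obtained a fixed-parameter
algorithm in the number of vertices of the integer hull. Koana and
Kumabe~\cite{KK} then proved that bin packing is fixed-parameter tractable in $d$
alone. Jansen, Ohnesorge, and Schumacher~\cite{JOS} extended their method to the
following problem.

Let $d\ge1$ and $k\ge0$. We are given rational polytopes
$P^{(1)},\dots,P^{(\tau)}\subseteq\R^{d+k}$. A \emph{generator of type $t$} is a
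point $(x,u)$ of $S^{(t)}\coloneqq P^{(t)}\cap(\Z^d\times\R^k)$. It costs
$f^{(t)}(x)$, where $f^{(t)}$ is a rational polynomial, densely encoded, that is
convex on the projection of $P^{(t)}$ to the first $d$ coordinates. A
\emph{representation} $\lambda$ gives nonnegative integer multiplicities to
finitely many generators of each type. Its \emph{aggregates} and \emph{counts} are
\[
  (y^{(t)},v^{(t)},N^{(t)})\coloneqq\sum_{(x,u)\in S^{(t)}}\lambda^{(t)}_{x,u}\,(x,u,1).
\]
For a given rational polyhedron $\mathcal A\subseteq\R^{\tau(d+k+1)}$, the task is
\begin{equation}\label{eq:problem}\tag{$\clubsuit$}
  \min\Bigl\{\sum_{t=1}^{\tau}\sum_{(x,u)\in S^{(t)}}\lambda^{(t)}_{x,u}f^{(t)}(x)
  \;:\;\bigl((y^{(t)},v^{(t)},N^{(t)})\bigr)_{t=1}^{\tau}\in\mathcal A\Bigr\}.
\end{equation}
In~\cite{JOS} the total aggregate must also lie in a polyhedron $Q$. We include
those inequalities in $\mathcal A$. The binary input length is denoted by $|I|$.
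Generators of different types are always counted separately.

The main theorem of~\cite{JOS} solves~\eqref{eq:problem} in time
$2^{\tau\log(\tau+1)2^{O(d)}}|I|^{O(1)}$. Its proof enumerates
$2^{O(\tau2^dd^2)}$ choices of residue classes modulo $2^d$. For each choice it
solves an integer program in $O(\tau2^dd)$ variables by Dadush's
algorithm~\cite{Dadush}. Luo~\cite{Luo} has since given a deterministic
single-exponential algorithm for integer programming, and reports concurrent
randomized algorithms by Letwin, Reis, and Rothvoss. Substituting Luo's algorithm
removes the factor $\log(\tau+1)$, but the enumeration still contributes
$\tau2^dd^2$ to the exponent. This is the best earlier bound that we know.
We improve it, and we also reduce the support to its optimal size.

\begin{theorem}\label{thm:main}
Problem~\eqref{eq:problem} can be solved deterministically in time
\[
  2^{O(\tau\,2^d\,d\log(d+1))}\cdot|I|^{O(1)}.
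\]
The algorithm reports infeasibility or unboundedness, or it returns an optimal
representation with at most $2^d$ distinct rational generators per type.
\end{theorem}

Theorem~\ref{thm:main} is derived from a bound in terms of the size of the
solution. Given a bound $N_{\max}$ in binary as part of the input, call a
representation \emph{admissible} if it is feasible and
$\sum_tN^{(t)}\le N_{\max}$.

\begin{theorem}\label{thm:sparse}
Given also an integer $s\ge1$, one can do one of the following deterministically
in time $2^{O(\tau+(s+d)\,d\log(d+1))}\cdot|I|^{O(1)}$:
\begin{enumerate}
\item find an admissible representation whose cost is at most that of every
      admissible representation with at most $s$ distinct generators, or
\item conclude that no admissible representation has at most $s$ distinct
      generators.
\end{enumerate}
\end{theorem}

By doubling $s$, one can therefore solve a feasible instance of the decision
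problem in time governed by its sparsest solution. Double-exponential time in $d$
is spent only if every solution has exponential support.

Under the Exponential Time Hypothesis (ETH), a double-exponential dependence on
$d$ is known to be necessary for $\tau=1$~\cite{KLMPS,JOP}. We extend the
construction of Kowalik, Lassota, Majewski, Pilipczuk, and
Soko{\l}owski~\cite{KLMPS} to several types.

\begin{theorem}\label{thm:lower}
Assume the ETH. There is a constant $c>0$ for which the following hold, even with
$k=0$ and zero costs.
\begin{enumerate}
\item Feasibility of~\eqref{eq:problem} cannot be decided in time
      $2^{c\tau2^d}|I|^{O(1)}$. This remains true if either one of $d$ and $\tau$
      is fixed to any value.
\item The task in Theorem~\ref{thm:sparse} cannot be solved in time
      $2^{csd}|I|^{O(1)}$, even if $\tau=s\ge d$.
\end{enumerate}
\end{theorem}

Table~\ref{tab:bounds} summarizes the bounds. The best possible exponent is
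$\tau2^{(1+o(1))d}$, and the exponent in Theorem~\ref{thm:sparse} is within a
factor $O(\log(d+1))$ of optimal for $s\ge\max\{d,\tau\}$. We do not obtain the
exponent $O(\tau2^d)$ in general. We do obtain it when all but a constant number
of the integer coordinates are binary (Corollary~\ref{cor:binary}).

\begin{table}[ht]
\centering
\caption{Bounds for~\eqref{eq:problem}. The running time is $2^{E}|I|^{O(1)}$.}
\label{tab:bounds}
\begin{tabular}{lll}
\toprule
 & Exponent $E$ & Generators per type\\
\midrule
\cite{JOS} & $O(\tau2^dd\,(d+\log\tau))$ & $2^{2d+1}$\\
\cite{JOS} combined with \cite{Luo} & $O(\tau2^dd^2)$ & $2^{2d+1}$\\
Theorem~\ref{thm:main} & $O(\tau2^dd\log(d+1))$ & $2^d$\\
Lower bounds (Section~\ref{sec:lower}) & $\Omega(\tau2^d)$ under the ETH & $2^d$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Algorithmic Ideas}

We keep the framework of~\cite{KK,JOS}. Generators are grouped by the residue of
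their integer block modulo some $m$, and each group is described by its aggregate
and its count. This description is sound if every aggregate with an integral
first block can be split into generators again. Guessing one group takes
$d\log_2m$ bits, so we want $m$ to be small.

For $k=0$, a modulus linear in $d$ is available. Koana and Kumabe use $m=d$,
relying on the integer decomposition property of dilated lattice
polytopes~\cite{BGT}. That property rests on Carath\'eodory's theorem, which
reduces a fractional representation to $d+1$ points. With continuous coordinates,
as many as $2^d$ points may be needed, each with a tiny weight. The
reconstruction in~\cite{JOS} needs a modulus as large as this number of points.

Our new ingredient is an argument that does not depend on the number of points.
Consider all ways of removing one unit of weight from a fractional
representation. Their barycenters form a convex set. If this set contains an
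integer point, we can split off a generator. Otherwise the flatness theorem gives
a direction in which the set is thin. The points lie on a coarse lattice, so
almost all the weight must then lie on one hyperplane, and we continue inside
that hyperplane. We lose weight $1/d$ per dimension, which we can afford.

For the support bound, we add a small multiple of $\|x\|_2^2$ to the costs. A
similar perturbation is used in~\cite{JOS} for fractional representations. We
apply it to the whole problem, so that the parity argument of~\cite{ES} holds for
the solution that the algorithm actually returns.

\subsection{Applications}

The reductions in~\cite[Appendix~A]{JOS} with polynomial costs can call
Theorem~\ref{thm:main} without change. Cone and Polytope Intersection and
high-multiplicity bin packing, vector bin packing, and bin covering are thus
solved in time $2^{O(2^dd\log(d+1))}|I|^{O(1)}$ with at most $2^d$
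configurations. In these cases $k=0$, so the classical decomposition property
would also give the small modulus. The new decomposition is needed when $k$ is
large. Examples are huge $n$-fold programs with mixed-integer bricks and the
additive scheduling schemes of~\cite{JOS}, where $k$ is the number of jobs. On
uniform machines with $\tau$ speeds, these schemes now run in time
$2^{\tau2^{O(1/\varepsilon)}}|I|^{O(1)}$.

\section{Preliminaries}

In polynomial time we can compute positive integers $M$, $F$, and $q$ such that
$P^{(t)}\subseteq[-M,M]^{d+k}$ for all $t$ and every generator has its cost in
$q^{-1}\Z\cap[-F,F]$; see~\cite[Section~2]{JOS}. We write $\enc(\cdot)$ for
encoding length.

A polytope is \emph{well described} if we know a polynomial bound on the encoding
length of its vertices, or equivalently of its defining
inequalities~\cite[Lemma~6.2.4]{GLS}. For such polytopes, strong separation and
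linear optimization reduce to each other in polynomial
time~\cite[Theorem~6.4.9]{GLS}. Either oracle also allows us to write a rational
point of the polytope as a convex combination of affinely independent
vertices~\cite[Theorem~6.5.11]{GLS}. We use four further results.

\begin{lemma}[Flatness {\cite[Section~VII.8]{Barvinok}}]\label{lem:flat}
If a nonempty compact convex set $Z\subseteq\R^j$ contains no integer point, then
some $g\in\Z^j\setminus\{0\}$ satisfies $\langle g,z-z'\rangle\le j^3$ for all
$z,z'\in Z$.
\end{lemma}

The cited bound is $j^{5/2}$ for convex bodies. A lower-dimensional set can be
thickened slightly without acquiring an integer point.

\begin{lemma}[Integer Programming {\cite[Theorems~1.1 and~E.1]{Luo}}]\label{lem:ip}
Let $L$ denote the input length.
\begin{enumerate}
\item A mixed-integer linear system with $n$ integer variables can be solved
      deterministically in time $2^{O(n)}L^{O(1)}$.
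\item Let $K\subseteq\R^n$ be a well-described polytope in a known box, given by
      a strong separation oracle. One can deterministically find an integer point
      of $K$, or decide that there is none, with $2^{O(n)}L^{O(1)}$ arithmetic
      operations and oracle calls.
\end{enumerate}
\end{lemma}

We charge part~2 by its arithmetic operations and oracle calls, as~\cite{JOS} do
for Dadush's algorithm.\footnote{The length of the queries does not matter for
well-described polytopes. By~\cite{FT}, any query can be replaced by a short one
that violates the same inequalities of bounded encoding length.}

\begin{lemma}[Integer Pricing {\cite[Appendix~B.1]{JOS}}]\label{lem:pricing}
Given a type $t$, a residue $r\in\{0,\dots,2^d-1\}^d$, and $a\in\Q^{d+k}$, one can
minimize $f^{(t)}(x)-\langle a,(x,u)\rangle$ over the generators of type $t$ with
$x\equiv r\pmod{2^d}$, or decide that there are none. This takes deterministic
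time $2^{O(d^2\log(d+1))}(|I|+\enc(a))^{O(1)}$.
\end{lemma}

Let $\mathcal A_0$ be obtained from $\mathcal A$ by setting all right-hand sides
to zero.

\begin{lemma}[Multiplicity Bound {\cite[Section~3.6 and Appendix~B.3]{JOS}}]
\label{lem:count}
In time $(2^d|I|)^{O(1)}$ one can compute an integer $N_\star$ with the following
properties.
\begin{enumerate}
\item A feasible instance has a feasible representation of total count at most
      $N_\star$. If the objective is bounded below, it has an optimal one.
\item A feasible instance is unbounded if and only if some representation of
      total count at most $N_\star$ is feasible for $\mathcal A_0$ and has
      negative cost.
\end{enumerate}
\end{lemma}

\section{The Algorithm}

Throughout this section the modulus is
\[
  m\coloneqq4d^4 .
\]
A \emph{class} is a pair $\rho=(t,r)$ with $r\in\{0,\dots,m-1\}^d$. It consists of
the generators $(x,u)\in S^{(t)}$ with $x\equiv r\pmod m$. We treat the cost as
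one more continuous coordinate and define the hull of a nonempty class and its
cone by
\begin{align*}
 \Pi_\rho&\coloneqq\conv\{(x,u,\varphi):(x,u)\in S^{(t)},\
            x\equiv r\!\!\pmod m,\ f^{(t)}(x)\le\varphi\le F\},\\
 C_\rho&\coloneqq\{n\cdot(p,1):n\in\R_{\ge0},\ p\in\Pi_\rho\}.
\end{align*}
A point of $C_\rho$ is written $(z,w,\psi,n)\in\R^d\times\R^k\times\R\times\R$.
Since $P^{(t)}$ and $f^{(t)}$ are convex,
\begin{equation}\label{eq:valid}
  (x,u,\varphi)\in\Pi_\rho\ \text{ and }\ x\in\Z^d
  \quad\Longrightarrow\quad
  (x,u)\in S^{(t)}\ \text{ and }\ f^{(t)}(x)\le\varphi .
\end{equation}
Here $x$ may have any residue.

\begin{lemma}[Oracle for a Class]\label{lem:oracle}
For every nonempty class, $\Pi_\rho$ is a well-described polytope. Testing whether
a class is empty, and optimizing or separating over $\Pi_\rho$, take time
$2^{O(d^2\log(d+1))}$ times a polynomial in $|I|$ and the length of the query.
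\end{lemma}

\begin{proof}
There are finitely many possible integer blocks $x$, and for each of them the
allowed pairs $(u,\varphi)$ form a polytope. At a vertex of $\Pi_\rho$, the vector
$u$ is a vertex of $\{u:(x,u)\in P^{(t)}\}$ and $\varphi\in\{f^{(t)}(x),F\}$. Hence
all vertices have polynomial encoding length.

Substitute $x=r+m2^{-d}x'$. This turns the class into the generators with
$x'\equiv0\pmod{2^d}$ of another polytope, and $f^{(t)}$ into another convex
polynomial, both of polynomial size. So Lemma~\ref{lem:pricing} applies to our
classes. Suppose we want to minimize $b\varphi-\langle a,(x,u)\rangle$. If $b>0$,
we take $\varphi=f^{(t)}(x)$ and price with $a/b$. If $b\le0$, we take $\varphi=F$
and price with zero costs. Separation reduces to optimization.
\end{proof}

\subsection{Splitting Off One Generator}

For a weight vector $\beta\in\R_{\ge0}^J$ we write $|\beta|=\sum_i\beta_i$. The
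next lemma is the core of the paper. Its modulus does not depend on $J$.

\begin{lemma}[Splitting]\label{lem:split}
Let $x_1,\dots,x_J\in r+m\Z^d$ with $r\in\Z^d$, and let $\delta\in\R_{\ge0}^J$
satisfy $|\delta|\ge2$. Then there is a vector $\beta$ with
\[
  0\le\beta\le\delta,\qquad|\beta|=1,\qquad\sum_i\beta_ix_i\in\Z^d .
\]
\end{lemma}

\begin{proof}
Because $|\beta|=1$, the conclusion is invariant under translating all points by
an integer vector. So assume $r=0$. We prove the following statement by induction
on $j=0,\dots,d$; the case $j=d$ is the lemma.
\begin{quote}
If $x_1,\dots,x_J\in m\Z^j$ and $|\delta|\ge1+j/d$, then some $\beta$ with
$0\le\beta\le\delta$ and $|\beta|=1$ satisfies $\sum_i\beta_ix_i\in\Z^j$.
\end{quote}
For $j=0$ take $\beta=\delta/|\delta|$. Let $j\ge1$ and consider the nonempty
polytope
\[
  Z\coloneqq\Bigl\{\sum_i\beta_ix_i:0\le\beta\le\delta,\ |\beta|=1\Bigr\}.
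\]
Suppose that $Z$ contains no integer point. By Lemma~\ref{lem:flat}, it has width
at most $d^3$ in some nonzero integer direction $g$. We may take $g$ to be
primitive.

Put $\eta\coloneqq1/(2d)$ and sort the points by $\langle g,x_i\rangle$. Write
$\delta=\delta^-+\delta^0+\delta^+$, where $\delta^-$ is the first $\eta$ of the
weight in this order and $\delta^+$ is the last $\eta$. The weight of a single
point may be divided between the parts. Then
\[
  |\delta^0|=|\delta|-1/d\ge1+(j-1)/d .
\]
Let $a$ and $b$ be the smallest and the largest value of $\langle g,x_i\rangle$ on
the support of $\delta^0$. These values are at most $a$ on the support of
$\delta^-$ and at least $b$ on the support of $\delta^+$.

Choose $\sigma$ with $0\le\sigma\le\delta^0$ and $|\sigma|=1-\eta$. Both
$\sigma+\delta^+$ and $\sigma+\delta^-$ define points of $Z$. Comparing them in
direction $g$ gives
\[
  d^3\ \ge\ \sum_i(\delta_i^+-\delta_i^-)\langle g,x_i\rangle\ \ge\ \eta\,(b-a).
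\]
Thus $b-a\le2d^4<m$. Both $a$ and $b$ are multiples of $m$, so $a=b$.

All points in the support of $\delta^0$ therefore lie on one hyperplane
$\langle g,x\rangle=a$. Translate one of them to the origin, and apply a
unimodular map that makes $\langle g,\cdot\rangle$ the last coordinate. Both
operations preserve $\Z^j$ and $m\Z^j$, and afterwards these points lie in
$m\Z^{j-1}\times\{0\}$. The induction hypothesis for $\delta^0$ gives a vector
$\beta\le\delta^0\le\delta$ of weight one with an integral barycenter. This
barycenter lies in $Z$, a contradiction.
\end{proof}

\subsection{Reconstructing Generators from an Aggregate}

\begin{lemma}[Decomposition]\label{lem:decomp}
Let $\rho=(t,r)$ be a nonempty class, and let $(z,w,\psi,n)\in C_\rho$ be rational
with $z\in\Z^d$ and $n\in\Z$. Then there is a representation by rational
generators of type $t$ with aggregate $(z,w)$, count $n$, and cost at most $\psi$.
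It can be computed in time
$2^{O(d^2\log(d+1))}(|I|+\enc(z,w,\psi,n))^{O(1)}$.
\end{lemma}

\begin{proof}
If $n=0$, the point is zero and we return the empty representation. Otherwise, use
Lemma~\ref{lem:oracle} to write $(z,w,\psi)/n$ as a convex combination of
$J\le d+k+2$ vertices $p_i=(x_i,u_i,\varphi_i)$ of $\Pi_\rho$. Scaling gives
\[
  (z,w,\psi)=\sum_i\theta_ip_i,\qquad\theta\ge0,\qquad|\theta|=n,
\]
and $x_i\in r+m\Z^d$ for all $i$. Take $\lfloor\theta_i\rfloor$ copies of each
$p_i$ and put $\delta_i\coloneqq\theta_i-\lfloor\theta_i\rfloor$. The remaining
weight $\ell\coloneqq|\delta|$ is an integer smaller than $J$, and
$\sum_i\delta_ix_i\in\Z^d$.

We compute $c_1,\dots,c_\ell\in\Z^d$ one after another. In step $e$ the vectors
$c_1,\dots,c_{e-1}$ are fixed, and we solve the system
\begin{equation}\label{eq:step}
  \beta^1+\dots+\beta^e\le\delta,\qquad
  |\beta^h|=1\ \text{ and }\ \sum_i\beta^h_ix_i=c_h\quad(h=1,\dots,e)
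\end{equation}
for $c_e\in\Z^d$ and $\beta^1,\dots,\beta^e\in\R_{\ge0}^J$.

This system is feasible. Indeed, the solution of the previous step leaves the
weights $\delta'=\delta-\sum_{h<e}\beta^h$, with $|\delta'|=\ell-e+1$. If $e<\ell$,
Lemma~\ref{lem:split} applied to $\delta'$ provides $\beta^e$. If $e=\ell$, we take
$\beta^e=\delta'$, whose barycenter $\sum_i\delta_ix_i-\sum_{h<\ell}c_h$ is
integral.

Only the vectors $c_h\in[-M,M]^d$ are passed from one step to the next, so
encoding lengths do not accumulate. Each system~\eqref{eq:step} has polynomial
size and $d$ integer variables, and is solved by Lemma~\ref{lem:ip}.

After the last step, comparing total weights gives $\sum_h\beta^h=\delta$. Add one
copy of $\sum_i\beta^h_ip_i$ for each $h=1,\dots,\ell$. We now have $n$ points of
$\Pi_\rho$, counted with multiplicity, that have integral first blocks and sum to
$(z,w,\psi)$. By~\eqref{eq:valid} they give generators of total cost at most
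$\psi$.
\end{proof}

\subsection{Combining Aggregates and Solving the Formulation}

We now follow~\cite{JOS} with the new classes. Fix $N_{\max}$, a rational budget
$\gamma$, and a set $R$ of nonempty classes. Let $R_t$ consist of the classes in
$R$ of type $t$. Define $K_R(\gamma)$ as the set of families
$(z_\rho,w_\rho,\psi_\rho,n_\rho)_{\rho\in R}$ that satisfy
\begin{equation}\label{eq:master}
\begin{gathered}
  (z_\rho,w_\rho,\psi_\rho,n_\rho)\in C_\rho\quad(\rho\in R),\qquad
  \Bigl(\sum_{\rho\in R_t}(z_\rho,w_\rho,n_\rho)\Bigr)_{t=1}^{\tau}\in\mathcal A,\\
  \sum_{\rho\in R}n_\rho\le N_{\max},\qquad\sum_{\rho\in R}\psi_\rho\le\gamma .
\end{gathered}
\end{equation}
Let $\widehat K_R(\gamma)\subseteq\R^{(d+1)|R|}$ be its projection to the
coordinates $(z_\rho,n_\rho)_{\rho\in R}$.

\begin{lemma}[Soundness and Completeness]\label{lem:master}
In time $2^{O(d|R|+d^2\log(d+1))}(|I|+\enc(\gamma))^{O(1)}$ one can either find an
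admissible representation of cost at most $\gamma$, or conclude that no such
representation has all its generators in classes of $R$.
\end{lemma}

\begin{proof}
For $R=\emptyset$ we test the empty representation, so let $R\ne\emptyset$. Take an
admissible representation of cost at most $\gamma$ that uses only classes of $R$.
Summing $\lambda^{(t)}_{x,u}(x,u,f^{(t)}(x),1)$ over each class gives a point of
$K_R(\gamma)$ with integral $z_\rho$ and $n_\rho$. Conversely, given a rational
point of this kind, we apply Lemma~\ref{lem:decomp} to every class and obtain an
admissible representation of cost at most $\gamma$. It therefore suffices to find
such a point or to exclude its existence.

We first separate over $C_\rho$. The inequalities
\[
  n\ge0,\qquad\|(z,w)\|_\infty\le Mn,\qquad|\psi|\le Fn
\]
are valid for $C_\rho$, and we check them first. If they hold and $n=0$, the query
is the origin. If $n>0$, we pass $(z,w,\psi)/n$ to Lemma~\ref{lem:oracle}. A
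violated inequality $\langle a,p\rangle\le b$ for $\Pi_\rho$ yields the violated
inequality $\langle a,(z,w,\psi)\rangle\le bn$ for $C_\rho$. The other constraints
in~\eqref{eq:master} are explicit, so we have a separation oracle for
$K_R(\gamma)$.

All coordinates of $K_R(\gamma)$ are bounded by $N_{\max}\max\{M,F\}$. Its
inequalities are explicit or arise by homogenizing those of the polytopes
$\Pi_\rho$. Hence $K_R(\gamma)$ is well described, with a bound polynomial in
$|I|+|R|+\enc(\gamma)$. The same holds for $\widehat K_R(\gamma)$, whose vertices
are projections of vertices.

Separation over $K_R(\gamma)$ gives optimization over $K_R(\gamma)$, hence
optimization over the projection, and hence separation over the projection. Now
apply part~2 of Lemma~\ref{lem:ip} in dimension $(d+1)|R|$. If it returns an
integer point, linear programming over the fiber of that point provides rational
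values of $w_\rho$ and $\psi_\rho$. Their encoding length is polynomial in
$|I|+|R|+\enc(\gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
A representation with at most $s$ distinct generators meets at most $s$ classes.
To list all sets $R$ of at most $s$ classes, we first choose how many classes each
type has and then choose their residues. This gives at most
\[
  \binom{\tau+s}{s}\,m^{ds}\le2^{\tau+s}(4d^4)^{ds}=2^{O(\tau+sd\log(d+1))}
\]
sets. We discard those that contain an empty class.

The cost of every admissible representation lies in
$q^{-1}\Z\cap[-N_{\max}F,N_{\max}F]$. By binary search, find the smallest $\gamma$
in this set for which some $\widehat K_R(\gamma)$ contains an integer point. This
takes polynomially many rounds, each of which applies Lemma~\ref{lem:master} to
all sets $R$. If there is no such $\gamma$, the second conclusion of the theorem
holds. Otherwise the representation found for $\gamma$ satisfies the first.
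\end{proof}

\begin{remark}\label{rem:small}
The logarithm is paid only for large multiplicities. Suppose we compete only with
representations in which at most $h$ of the $s$ generators have multiplicity above
$2^d$. For each of the other generators, guess its multiplicity $\lambda$ instead
of its residue. It then contributes $\lambda\cdot(x,u,\varphi,1)$
to~\eqref{eq:master}, where $x$ is an integer variable and $(x,u,\varphi)$ lies in
the hull defined with modulus one. Both~\eqref{eq:valid} and
Lemma~\ref{lem:oracle} hold for this hull. There are at most
$2^{\tau+2s}2^{ds}m^{dh}$ guesses, so the exponent becomes
$O(\tau+sd+(h+d)\,d\log(d+1))$. For $s\ge\max\{\tau,(h+d)\log(d+1)\}$ this is
$O(sd)$, which matches Theorem~\ref{thm:lower}.
\end{remark}

\subsection{Obtaining the Optimal Support}

\begin{proposition}\label{prop:bounded}
Given $N_{\max}$, one can find an admissible representation of minimum cost with
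at most $2^d$ generators per type, or decide that no representation is admissible,
in time $2^{O(\tau2^dd\log(d+1))}|I|^{O(1)}$.
\end{proposition}

\begin{proof}
Define perturbed costs by
\[
  \tilde f^{(t)}(x)\coloneqq f^{(t)}(x)+\varepsilon\|x\|_2^2,\qquad
  \varepsilon\coloneqq\frac1{q\,(1+N_{\max}dM^2)} .
\]
These are again convex polynomials of polynomial size. The perturbation adds a
nonnegative amount smaller than $1/q$ to the cost of any admissible
representation. An admissible representation that is optimal for $\tilde f$ is
therefore optimal for $f$. If any representation is admissible, such an optimum
exists, since only finitely many cost values occur.

Consider any optimum for $\tilde f$. Suppose it uses generators $(x,u)$ and
$(x',u')$ of the same type with $x\ne x'$ and $x\equiv x'\pmod2$. Their midpoint is
a generator. Replacing one copy of each by two copies of the midpoint preserves
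the aggregate and the count, and lowers the perturbed cost by at least
$\frac\varepsilon2\|x-x'\|_2^2>0$. This is impossible, so each type uses at most
$2^d$ distinct integer blocks.

Next, replace all generators of one type that share an integer block by their
weighted average, and give it the sum of their multiplicities. Aggregates, counts,
and costs do not change, and at most $2^d$ generators per type remain.

In particular, some optimum for $\tilde f$ has at most $s=\tau2^d$ generators.
Theorem~\ref{thm:sparse}, applied with this $s$ and the costs $\tilde f$, thus
returns an optimum for $\tilde f$. The previous two paragraphs apply to this
output as well, and we carry out the averaging.
\end{proof}

\subsection{Removing the Multiplicity Bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:bounded} with $N_{\max}=N_\star$ twice, once for
$\mathcal A$ and once for $\mathcal A_0$. If the first call finds nothing, the
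instance is infeasible by Lemma~\ref{lem:count}. If it succeeds and the second
call returns a negative cost, the instance is unbounded. In the remaining case,
Lemma~\ref{lem:count} shows that the first output is optimal. Since
$\enc(N_\star)\le(2^d|I|)^{O(1)}$, the running time is as claimed.
\end{proof}

\begin{corollary}\label{cor:binary}
Let $1\le j\le d$, and suppose that the first $d-j$ coordinates of every generator
lie in $\{0,1\}$. Then~\eqref{eq:problem} can be solved in time
$2^{O(\tau2^dj\log(j+1))}|I|^{O(1)}$.
\end{corollary}

\begin{proof}
Split each type into $2^{d-j}$ subtypes by fixing these coordinates, which may
then be declared continuous. The aggregates and counts of a type are the sums over
its subtypes. Apply Theorem~\ref{thm:main} with $\tau2^{d-j}$ types and $j$
integer coordinates.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

To see that the support bound cannot be improved, let $k=2^d$ and index the
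continuous coordinates by $v\in\{0,1\}^d$. Take the polytope
\[
  \Bigl\{(x,u):u\ge0,\ \sum_vu_v=1,\ x=\sum_vu_vv\Bigr\}.
\]
Each $v$ is a vertex of the cube, so the generators are exactly the points
$(v,e_v)$, where $e_v$ is a unit vector. A representation whose continuous
aggregate is the all-ones vector must use all $2^d$ of them.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By the ETH and the sparsification lemma~\cite{IPZ}, there is an $\alpha>0$ such
that 3-SAT with $n$ variables and $\ell$ clauses cannot be decided in time
$O(2^{\alpha(n+\ell)})$.

\emph{Part 1.} We use a standard subset sum encoding in base $2(n+\ell)+2$. There
is one \emph{selector} digit for each variable and for each clause, and one
\emph{counter} digit for each clause. We create the following $E=2n+3\ell$
numbers, in which all digits not mentioned are zero.
\begin{itemize}
\item For each literal, a number with $1$ in the selector of its variable and $1$
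      in the counter of every clause containing the literal.
\item For each clause and each $i\in\{0,1,2\}$, a number with $1$ in the selector
      of the clause and $i$ in its counter.
\end{itemize}
The target $T$ has $1$ in every selector and $3$ in every counter. Adding $n+\ell$
of the numbers, with repetitions allowed, causes no carries. Such a sum equals $T$
exactly when it picks one literal per variable and one value $i$ per clause, and
each clause contains $3-i$ picked literals. Hence $T$ is such a sum if and only if
the formula is satisfiable.

Fix one of $\tau$ and $d$, and let the other be minimal with $\tau2^{d-1}\ge E$.
For large formulas this gives $\tau2^d\le4E\le12(n+\ell)$. Write the numbers as
$a_{t,v}$ with $t\in\{1,\dots,\tau\}$ and $v\in\{0,1\}^{d-1}$, repeating some if
necessary. Let $A$ be the largest of them. For $\xi\in[0,1]^{d-1}$, the distance
$\|\xi-v\|_1$ is an affine function of $\xi$. Therefore
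\[
  P^{(t)}\coloneqq\bigl\{(\xi,z)\in[0,1]^{d-1}\times\R:
  |z-a_{t,v}|\le A\,\|\xi-v\|_1\ \text{ for all }v\in\{0,1\}^{d-1}\bigr\}
\]
is a polytope with $O(2^d)$ inequalities. Its integer points are exactly the points
$(v,a_{t,v})$. Let $\mathcal A$ impose $\sum_tN^{(t)}=n+\ell$ and
$\sum_ty^{(t)}_d=T$. This instance has polynomial size, and it is feasible exactly
when the formula is satisfiable. The claim follows for $c=\alpha/13$.

\emph{Part 2.} Put $s=\tau=d=\lceil\sqrt n\,\rceil$ and $P^{(t)}=[0,1]^d$, and
require $N^{(t)}=1$ for every $t$. The $sd\ge n$ aggregate coordinates are then
independent binary variables. Each clause is one inequality in $\mathcal A$, and
every feasible representation has $s$ generators. Since $sd\le4n$, the same
constant $c$ works.
\end{proof}

The instances in Part~1 have only one non-binary coordinate. So
Corollary~\ref{cor:binary} is tight, up to the constant in the exponent, for every
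fixed $j$.

\section{The Remaining Gap}

We have not been able to prove or refute the bound $2^{O(\tau2^d)}|I|^{O(1)}$ for
general instances. The present method loses a factor of order $d$ in the number of
integer variables, and a factor of order $d\log d$ in the enumeration of residues.
A better choice of $m$ cannot remove the second loss. Already for $k=0$, a lattice
polytope may have to be dilated by $d-1$ before it has the integer decomposition
property; see~\cite{BGT}.

One reason to expect the smaller exponent is the following parity property, which
the problem shares with integer programs in $\tau2^d$ variables.

\begin{proposition}
Among any $2^{\tau2^d}+1$ representations there are two for which the average of
their aggregates and counts is attained by a representation whose cost is at most
their average cost.
\end{proposition}

\begin{proof}
For each type and each residue modulo $2$, record the parity of the total
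multiplicity of the generators with that type and residue. Two representations
have the same record. In their sum, the generators can be paired so that each pair
has a common type and residue. The midpoints of the pairs are generators, and they
form the required representation.
\end{proof}

\end{document}
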